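\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Answer a random edge:\\ a short proof of the critical bias for the Hamiltonicity game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Krivelevich's theorem that Maker wins the $(1:b)$ Hamiltonicity game on $K_n$ within $14n$ moves when $b\le(1-30/\ln^{1/4}n)\,n/\ln n$. Earlier proofs rest on the Gebauer--Szab\'o analysis of the minimum degree game. We avoid that analysis by letting Maker answer a uniformly random edge of Breaker's last move. A small variation shows that Maker still wins for $b\le n/(\ln n+12\ln\ln n)$.
\end{abstract}

\section{Introduction}

In each round of the $(1:b)$ Hamiltonicity game, Breaker claims $b$ free edges of $K_n$ and then Maker claims one. Maker wins if her edges contain a Hamilton cycle.

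\paragraph{Known results.}
Chv\'atal and Erd\H{o}s \cite{CE} showed that for fixed $\varepsilon>0$ and large $n$, Breaker can isolate a vertex if $b\ge(1+\varepsilon)n/\ln n$. Beck \cite{Beck} and Krivelevich and Szab\'o \cite{KS} showed that Maker wins for smaller constant multiples of $n/\ln n$. Gebauer and Szab\'o \cite{GS} obtained the sharp constant $1$ for the connectivity and minimum degree games. Krivelevich \cite{Kri} then obtained it for Hamiltonicity: for large $n$, Maker wins within $14n$ moves whenever
\[
b\le\Bigl(1-\frac{30}{\ln^{1/4}n}\Bigr)\frac{n}{\ln n}.
\]
The strongest later result we know is due to Brustle, Clusiau, Narayan, Ndiaye, Reed and Seamone \cite{BCN}. By a longer argument they show that, for some constant $C$, Maker wins in $n+Cn/\sqrt{\ln n}$ moves when $b\le(1-C/\sqrt{\ln n})\,n/\ln n$.

\paragraph{Results.}
Section 2 proves Krivelevich's theorem from scratch, with better constants.

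\begin{theorem}\label{main}
If $n$ is large and $b\le(1-3/\ln^{1/4}n)\,n/\ln n$, then Maker has a strategy that wins the $(1:b)$ Hamiltonicity game on $K_n$ within $9n$ moves.
\end{theorem}

Section 3, which is not needed for Theorem~\ref{main}, adjusts the argument to cover a range of $b$ that is, to our knowledge, new.

\begin{theorem}\label{sharp}
The same conclusion holds for $b\le n/(\ln n+12\ln\ln n)$.
\end{theorem}

\paragraph{What is simpler.}
The sharp constant comes from one step: Maker must get several edges at every vertex before Breaker has taken almost all edges there. All previous proofs that we know \cite{Kri,book,BCN} do this by the method of \cite{GS}. Maker plays at a vertex of maximum ``danger''. One works backwards from a supposed loss to build a nested sequence of vertex sets, follows their average danger through both players' moves, accounts separately for Breaker's edges inside these sets, and estimates the resulting harmonic sums. In \cite{Kri} this step is the main tool, and its proof is left as a modification of the one in \cite{GS}.

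We replace all of this by one rule: \emph{pick a random edge of Breaker's last move, and play at its endpoint of larger Breaker degree.} To exhaust a vertex, Breaker must claim about $n$ edges there, and almost every one of them brings Maker to that vertex with probability $1/b$. So he succeeds with probability roughly $e^{-n/b}=o(1/n)$, just as for an isolated vertex of $G(n,1/b)$. Lemmas~\ref{tail} and~\ref{resign} make this precise, using Markov's inequality and a degree count.

\paragraph{What is borrowed.}
The remaining plan, to build an expander from random edges and finish with P\'osa's rotations \cite{Posa}, is Krivelevich's. As in \cite{BCN}, we count only the edges chosen \emph{from} each vertex, use the sparsity of Breaker's graph to avoid counting his edges twice, and have no separate connectivity stage. Random strategies for Maker were used earlier by Bednarska and \L uczak \cite{BL}, and randomized strategies of a similar flavour appear in the balancing games of Dietz and Raman \cite{DR}. No result from the literature is assumed below.

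\section{Proof of Theorem \ref{main}}

Let $n$ be large, and put
\[
\delta=(\ln n)^{-1/4},\qquad k=6\delta^2n .
\]
We play at most $9n$ rounds. So free edges never run out, and at all times
\begin{equation}\label{few}
\text{Breaker has at most } 9nb<9n^2/\ln n=k^2/4 \text{ edges.}
\end{equation}
The game cut off after $9n$ rounds is finite and has perfect information, so one player has a deterministic winning strategy. It therefore suffices to fix any deterministic strategy of Breaker and show that Maker, playing at random, beats it with positive probability.

\subsection*{The first $7n$ rounds}

In each of these rounds Maker \emph{serves} one vertex. A vertex is \emph{active} until it has been served seven times. After each move of Breaker she does the following, making all arbitrary choices by some fixed rule.

\begin{enumerate}
\item \emph{Charge} each of Breaker's $b$ new edges to its endpoint of larger degree in his current graph, breaking ties arbitrarily.
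\item Draw one of these $b$ edges uniformly at random, and \emph{call} the vertex to which it is charged. Let $v$ be the called vertex if it is active, and any active vertex otherwise.
\item The \emph{options} of $v$ are the vertices $w\ne v$ such that $vw$ is not Breaker's edge. If there are fewer than $\delta n$ options, resign. Otherwise \emph{serve} $v$: choose an option $w$ uniformly at random and claim $vw$. (If Maker already owns $vw$, she claims any free edge instead.)
\end{enumerate}

Resignation ends the play. If Maker does not resign, then after $7n$ rounds every vertex has been served exactly seven times. Let $c(v)$ be the total number of edges charged to $v$ while $v$ is active.

\begin{lemma}\label{tail}
For every vertex $v$ and every $x\ge1$, we have $\Pr[c(v)\ge xb]\le x^7e^{1-x}$.
\end{lemma}

\begin{proof}
Let $p_tb$ be the charge that $v$ receives in round $t$, and let $I_t$ be the indicator that $v$ is called in round $t$. Set $p_t=I_t=0$ if $v$ became inactive, or Maker resigned, before round $t$. Then $\sum_t p_t=c(v)/b$. Also $\sum_t I_t\le7$, because when an active vertex is called, either it is served or the play ends.

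Put $\theta=1/x$. Given the play before the draw in round $t$, we have $I_t=1$ with probability $p_t$. So $\theta^{I_t}$ has conditional expectation $1-(1-\theta)p_t\le e^{-(1-\theta)p_t}$. Hence
\[
Z=\prod_{t=1}^{7n}\theta^{I_t}e^{(1-\theta)p_t}
\]
has expectation at most $1$. If $c(v)\ge xb$, then $Z\ge\theta^7e^{(1-\theta)x}=x^{-7}e^{x-1}$. Apply Markov's inequality.
\end{proof}

\begin{lemma}\label{resign}
Maker resigns with probability $o(1)$.
\end{lemma}

\begin{proof}
Suppose she resigns at $v$. Then $v$ is still active, and Breaker has more than $n-1-\delta n$ edges at $v$. Let $vu_1,\dots,vu_r$ be those not charged to $v$, in the order he claimed them. When $vu_i$ was charged, his degree at $v$ was at least $i$, and hence so was his degree at $u_i$. By \eqref{few}, his degrees sum to less than $k^2/2$. Thus $1+\dots+r<k^2/2$, and so $r<k$. With $x=(1+\delta)\ln n$ we get
\[
c(v)>n-1-\delta n-k\ge(1-2\delta)n\ge(1+\delta)(1-3\delta)n\ge xb .
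\]
By Lemma~\ref{tail}, the probability that some vertex has $c(v)\ge xb$ is at most
\[
nx^7e^{1-x}=O(\ln^7n)\,e^{-(\ln n)^{3/4}}=o(1).\qedhere
\]
\end{proof}

Write $N[S]$ for the set $S$ together with all neighbours of its vertices. Call a graph an \emph{expander} if $|N[S]|>3|S|$ whenever $1\le|S|\le k$. Adding edges preserves this property.

\begin{lemma}\label{expand}
With probability $1-o(1)$, Maker completes $7n$ rounds and her graph is then an expander.
\end{lemma}

\begin{proof}
Suppose she completes these rounds and her graph is not an expander. Then there are sets $S\subset T$ with $1\le|S|=s\le k$ and $|T|=3s$ such that all $7s$ options chosen when serving vertices of $S$ lie in $T$. For fixed $S$ and $T$, each such choice lies in $T$ with probability at most $3s/(\delta n)$, whatever happened before. The number of pairs $(S,T)$ is at most $\binom n{3s}2^{3s}\le(2n/s)^{3s}$. Since $s/n\le6\delta^2$, the probability of this event is at most
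\[
\sum_{1\le s\le k}\Bigl(\frac{2n}s\Bigr)^{3s}\Bigl(\frac{3s}{\delta n}\Bigr)^{7s}
=\sum_{1\le s\le k}\Bigl(\frac{8\cdot3^7\,(s/n)^4}{\delta^7}\Bigr)^{s}
\le\sum_{s\ge1}\bigl(8\cdot3^7\cdot6^4\,\delta\bigr)^s=o(1).
\]
Together with Lemma~\ref{resign}, this proves the claim.
\end{proof}

\subsection*{The last $2n$ rounds}

Let $\ell$ and $m$ denote the numbers of vertices in a longest path and in a longest cycle of a graph. Adding an edge decreases neither. An expander has minimum degree at least $3$, so it contains a cycle, and $3\le m\le\ell\le n$.

\begin{lemma}[after P\'osa]\label{posa}
A non-Hamiltonian expander has more than $k^2/2$ non-edges each of which, when added, increases $\ell+m$.
\end{lemma}

\begin{proof}
Suppose first that $m=\ell$, and let $C$ be the vertex set of a longest cycle. An edge leaving $C$ would give a path on $\ell+1$ vertices, so there is none. Thus $C$ and its complement are nonempty sets $S$ with $N[S]=S$, and so each has more than $k$ vertices. Adding any of the more than $k^2$ pairs between them increases $\ell$.

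Now suppose that $m<\ell$. Call two vertices \emph{partners} if they are the ends of a longest path. Partners are non-adjacent, and joining them increases $m$. We show that the first vertex $a$ of any longest path $P$ has more than $k$ partners. The same then holds for each of these partners, which gives more than $k^2/2$ pairs.

If $Q=a\dots ww'\dots y$ is a longest path and $yw$ is an edge, then $a\dots wy\dots w'$ is also a longest path, called a \emph{rotation} of $Q$. (We allow $w=a$, and also $w'=y$, when nothing changes.) Let $S$ be the set of last vertices of the paths obtained from $P$ by zero or more rotations. All of them are partners of $a$, and every edge deleted in these rotations has an end in $S$. Let $T$ consist of the vertices of $S$ and their neighbours along $P$, so that $|T|\le3|S|$. It suffices to show that $N[S]\subseteq T$, since this forces $|S|>k$.

Suppose that one of these paths $Q$ ends at $y$, and that $y$ has a neighbour $w\notin T$. As $Q$ is a longest path, $w$ lies on it. Neither $w$ nor its neighbours along $P$ are in $S$, so no edge of $P$ at $w$ has been deleted. Also $w$ has the same degree in $P$ and in $Q$, namely $1$ if $w=a$ and $2$ otherwise. Hence $w$ has the same neighbours along both paths. But its successor $w'$ on $Q$ is in $S$, by one more rotation. So $w\in T$, a contradiction.
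\end{proof}

By Lemma~\ref{expand}, with positive probability Maker owns an expander after $7n$ rounds. In each later round, as long as her graph is not Hamiltonian, she claims an edge that increases $\ell+m$. By Lemma~\ref{posa} and \eqref{few}, such an edge is free. Since $0<\ell+m\le2n$, she has a Hamilton cycle by round $9n$. This proves Theorem~\ref{main}.\qed

\section{A sharper bound: proof of Theorem \ref{sharp}}

Put $L=\ln n$ and $D=3b\ln L$, and let $b\le n/(L+12\ln L)$. We keep $k=6n/\sqrt L$, so \eqref{few} still holds and the last $2n$ rounds are unchanged. It remains to obtain the conclusion of Lemma~\ref{expand}. We make two changes to the first $7n$ rounds.

\begin{itemize}
\item A vertex is \emph{heavy} in a round if it is active and its total charge from earlier rounds is at least $D$. A new edge of Breaker with exactly one heavy end gives charge $1$ to that end. Every other new edge gives charge $\frac12$ to each end. Maker calls one random vertex, each with probability equal to its new charge divided by $b$.
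\item Maker resigns only if $v$ has fewer than $n/L$ options.
\end{itemize}

Let $c(v)$ again be the total charge that $v$ receives while active. Lemma~\ref{tail} holds with the same proof. Let $H=\{v:c(v)\ge D\}$; this set contains every vertex that is ever heavy. Taking $x=3\ln L$ in Lemma~\ref{tail} gives $\mathbb E|H|=o(n/L^2)$. Taking $x=L+8\ln L$ gives $\Pr[c(v)\ge xb]=O(1/(nL))$. So with probability $1-o(1)$,
\begin{equation}\label{good}
|H|\le n/L^2\qquad\text{and}\qquad c(v)\le b(L+8\ln L)\ \text{ for all } v .
\end{equation}

\paragraph{Maker has enough options.}
Consider Breaker's edges at a vertex $v$ that is still active. At most $|H|$ of them had their other end heavy when claimed. Each of the rest gave $v$ charge $1$ if $v$ was heavy, and charge $\frac12$ if not. The total charge that $v$ received while not heavy is at most $D+b$. Hence Breaker's degree at $v$ is at most
\[
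c(v)+D+b+|H| .
\]
If \eqref{good} holds, this is at most
\[
b(L+11\ln L+1)+\frac n{L^2}\le n-\frac{n(\ln L-1)}{L+12\ln L}+\frac n{L^2}\le n-1-\frac nL ,
\]
so Maker does not resign. For $v\notin H$ it is at most $2D+b+n/L^2=o(n)$, so such a vertex has at least $n/2$ options whenever it is served.

\paragraph{Maker builds an expander.}
We bound the probability that \eqref{good} holds and that, for some pair $(S,T)$ as in Lemma~\ref{expand}, all $7s$ choices made for $S$ lie in $T$. A size $s\le7n/L^2$ contributes at most
\[
\Bigl(\frac{2n}s\Bigr)^{3s}\Bigl(\frac{3sL}{n}\Bigr)^{7s}
=\bigl(8\cdot3^7(s/n)^4L^7\bigr)^s\le\bigl(8\cdot3^7\cdot7^4/L\bigr)^s .
\]
Now let $7n/L^2<s\le k$. Under \eqref{good}, at most $7|H|<s$ of the $7s$ choices are made from fewer than $n/2$ options. So some $6s$ of them are each made from at least $n/2$ options and lie in $T$. For any fixed $6s$ positions in the sequence of $7s$ choices, this last event has probability at most $(6s/n)^{6s}$. Such a size $s$ therefore contributes at most
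\[
\Bigl(\frac{2n}s\Bigr)^{3s}2^{7s}\Bigl(\frac{6s}n\Bigr)^{6s}
=\bigl(2^{10}6^6(s/n)^3\bigr)^s\le\bigl(2^{10}6^9L^{-3/2}\bigr)^s .
\]
The sum over all $s\ge1$ is $o(1)$. So with probability $1-o(1)$ Maker owns an expander after $7n$ rounds, and she finishes as before.\qed

\begin{thebibliography}{99}

\bibitem{Beck} J. Beck, Random graphs and positional games on the complete graph, in \emph{Random Graphs '83}, North-Holland Math. Stud. 118 (1985), 7--13.

\bibitem{BL} M. Bednarska and T. \L uczak, Biased positional games for which random strategies are nearly optimal, \emph{Combinatorica} 20 (2000), 477--488.

\bibitem{BCN} N. Brustle, S. Clusiau, V. V. Narayan, N. Ndiaye, B. Reed and B. Seamone, The speed and threshold of the biased Hamilton cycle game, arXiv:2012.04302 (2020).

\bibitem{CE} V. Chv\'atal and P. Erd\H{o}s, Biased positional games, \emph{Ann. Discrete Math.} 2 (1978), 221--229.

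\bibitem{DR} P. F. Dietz and R. Raman, Persistence, amortization and randomization, in \emph{Proc. 2nd ACM--SIAM Symposium on Discrete Algorithms} (1991), 78--88.

\bibitem{GS} H. Gebauer and T. Szab\'o, Asymptotic random graph intuition for the biased connectivity game, \emph{Random Structures Algorithms} 35 (2009), 431--443.

\bibitem{book} D. Hefetz, M. Krivelevich, M. Stojakovi\'c and T. Szab\'o, \emph{Positional Games}, Birkh\"auser, 2014.

\bibitem{Kri} M. Krivelevich, The critical bias for the Hamiltonicity game is $(1+o(1))n/\ln n$, \emph{J. Amer. Math. Soc.} 24 (2011), 125--131; arXiv:0909.2744.

\bibitem{KS} M. Krivelevich and T. Szab\'o, Biased positional games and small hypergraphs with large covers, \emph{Electron. J. Combin.} 15 (2008), R70.

\bibitem{Posa} L. P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Math.} 14 (1976), 359--364.

\end{thebibliography}

\end{document}
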